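\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{{\mathbb Z}}

\def\Cox{\hfill{QED}}
\def\P{{\bf P}}
\def\E{{\bf E}}

\begin{document}

\title{A short proof of the Benjamini--H\"aggstr\"om--Schramm theorem on
everywhere percolating subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof that the union of an everywhere percolating
subgraph of $\Z^2$ with $\epsilon$-Bernoulli percolation is connected, has
$p_c<1$, percolates in a half-plane, and dominates supercritical percolation
after renormalization. The proof needs neither planar duality nor the
Liggett--Schonmann--Stacey theorem, and it works unchanged in $\Z^d$ for all
$d\geq 2$.
\end{abstract}

\section{Introduction}

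Regard a set $X$ of edges of the lattice $\Z^d$ as a graph with vertex set
$\Z^d$, and call it {\bf everywhere percolating} if it has no finite component.
By {\bf $p$-Bernoulli percolation} on a graph $G$ we mean a random edge set
containing each edge of $G$ independently with probability $p$. As usual,
$p_c(G)$ is the infimum of those $p$ for which this set percolates, i.e.\ has
an infinite component, with positive probability. The purpose of this note is
to give a simple proof of the following result.

\begin{thm}
\label{maint}
Fix $d\geq 2$, $\epsilon\in(0,1]$ and an everywhere percolating subgraph $X$ of
$\Z^d$. Put $Y=X\cup\omega$, where $\omega$ is $\epsilon$-Bernoulli percolation
on $\Z^d$. Then
\begin{description}
\item{\rm (i)} a.s., $Y$ is connected;
\item{\rm (ii)} a.s., $p_c(Y)<1$;
\item{\rm (iii)} a.s., the restriction of $Y$ to the half-space
$\{z: z_d\geq 0\}$ percolates;
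\item{\rm (iv)} for every $p<1$ and all sufficiently large $n$, the
renormalized process $\tilde{Y}_n$ stochastically dominates $p$-Bernoulli
percolation on $\Z^d$.
\end{description}
\end{thm}

To define the process in (iv), write
$\Lambda(x,n)=x+[-\frac{n}{2},\frac{n}{2}]^d$. Then $\tilde{Y}_n$ consists of
those edges $\langle x,y\rangle$ of $\Z^d$ for which some path in $Y$ joins
$nx$ to $ny$ without leaving $\Lambda(nx,n)\cup\Lambda(ny,n)$.

The case $d=2$ is the main theorem of Benjamini, H\"aggstr\"om and Schramm
(2000), who came to it from the question of percolation at criticality. They
observe that the planar dual of $X$ is a forest, and build paths in $Y$ by
tracing the boundaries of dual clusters. They then obtain (iv) from the
domination theorem of Liggett, Schonmann and Stacey (1997), and (iii) from
(iv) and known results on half-plane percolation. The case $d\geq 3$, which
they conjectured, was proved by Benjamini and Tassion (2017), with slightly
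different boxes in (iv). That proof replaces duality by an estimate for
percolation on highly connected multigraphs, applied repeatedly in annuli
selected by a pigeonhole argument. It also relies on the
Liggett--Schonmann--Stacey theorem.

Our proof has two steps. First, we reveal $\omega$ on the surfaces of nested
boxes, one surface at a time. A spanning tree shows that each surface
multiplies the expected number of surplus components by at most $1-\epsilon$.
This gives (i) and (iii) at once. Second, we give each edge of the renormalized
lattice its own independent share of $\omega$. There is then no dependence to
remove, and (iv) and (ii) follow. The only result from percolation theory that
we use is the classical one that for $d\geq 2$,
\begin{equation}
\label{eq:peierls}
p_c(\Z^d)<1, \mbox{ and $p$-Bernoulli percolation a.s.\ percolates if }
p>p_c(\Z^d);
\end{equation}
see Grimmett (1999, Section 1.4). It enters only in the proof of (ii), which
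contains the inequality $p_c(\Z^d)<1$ as a special case.

Both steps have antecedents. The plan of revealing $\omega$ from the outside
inwards, contracting components and counting those that meet a shrinking box,
is due to Benjamini and Tassion (2017). Reducing a component count by a
constant factor per round is also familiar from network reliability; see Alon
(1995). What we add is that layers of thickness one and a first moment
suffice. Splitting each edge into independent copies is a standard way to
compare percolation on roughly isometric graphs; see Lyons and Peres (2016,
Chapter 7) and Hutchcroft and Tointon (2021, Section 2).

\begin{rem}
{\rm
All our bounds are uniform in $X$. In particular, $p_c(Y)\leq q$ a.s.\ for some
$q=q(d,\epsilon)<1$, and the size of $n$ required in (iv) depends only on $d$,
$\epsilon$ and $p$. }
\end{rem}

\section{Proofs}

An edge or a path is {\bf inside} a set of vertices if all its vertices lie in
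that set. A {\bf box} is a product of $d$ nonempty finite intervals of
integers. Given a box $B$ and an integer $k\geq 0$, let $B_k$ be the box of all
vertices within $L^\infty$-distance $k$ of $B$. For $k\geq 1$, the surface
$S_k=B_k\setminus B_{k-1}$ induces a connected subgraph of $\Z^d$. Indeed, it
is the union of the $2d$ faces of $B_k$, each face is connected, any two
nonparallel faces meet, and $d\geq 2$.

\begin{lemma}
\label{lem:box}
For every box $B$ and integer $m\geq 0$, the probability that some two vertices
of $B$ are not joined by a path in $Y$ inside $B_m$ is at most
$|B_m|(1-\epsilon)^m$.
\end{lemma}

\noindent
{\bf Proof:}
For $0\leq k\leq m$, let $G_k$ be the graph on $B_m$ formed by the edges of $X$
inside $B_m$ and the edges of $\omega$ inside $B_m\setminus B_k$. Let $N_k$ be
the number of components of $G_k$ that meet $B_k$. Since $G_0$ is a subgraph of
$Y$, it suffices to bound $\P(N_0>1)$.

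Fix $1\leq k\leq m$ and condition on $G_k$. This reveals nothing about $\omega$
inside $S_k$. Since $X$ is everywhere percolating, every vertex of $B_k$ is
joined to $S_k$ by a path in $X$ inside $B_k$. So the $N_k$ components that
meet $B_k$ are exactly those that meet $S_k$. As $S_k$ is connected, we can
choose, by a fixed rule, a set $T$ of $N_k-1$ lattice edges inside $S_k$ which
link these components into a tree.

The edges of $T\cap\omega$ belong to $G_{k-1}$, and removing $j$ edges from a
tree leaves $j+1$ pieces. Hence at most $|T\setminus\omega|+1$ components of
$G_{k-1}$ meet $B_k$. In particular $N_{k-1}-1\leq|T\setminus\omega|$, so that
\[
\E(N_{k-1}-1\mid G_k)\leq(1-\epsilon)(N_k-1)\, .
\]
Taking expectations and iterating, we get
\[
\P(N_0>1)\leq\E(N_0-1)\leq(1-\epsilon)^m\,\E(N_m-1)
\leq|B_m|(1-\epsilon)^m\, .
\]
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (i):}
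Given two vertices, apply Lemma \ref{lem:box} to a box containing both, and let
$m\rightarrow\infty$. Since $|B_m|$ grows polynomially, the two vertices are
a.s.\ joined in $Y$. There are only countably many pairs.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (iv):}
Let $m$ be the largest integer less than $n/2$. For an edge
$e=\langle x,y\rangle$ of $\Z^d$, the lattice segment from $nx$ to $ny$ is a
box $B$; put $R_e=B_m$. Then
\[
R_e\subset\Lambda(nx,n)\cup\Lambda(ny,n)
\qquad\mbox{and}\qquad |R_e|\leq 2n^d\, .
\]
Moreover, a vertex $z$ lies in at most $2d$ of the boxes $R_e$. Indeed, if
$y-x$ is the $i$th unit vector and $z\in R_e$, then
$|x_i+\frac12-z_i/n|<1$ and $|x_j-z_j/n|<\frac12$ for $j\neq i$. This leaves at
most two choices of $x$ for each $i$.

Put $\delta=\epsilon/(2d)$. Independently for each $e$, let $\omega_e$ be
$\delta$-Bernoulli percolation on the edges inside $R_e$. The union of the
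$\omega_e$ contains different edges independently, each with probability at
most $2d\delta=\epsilon$. We may therefore construct $\omega$ so that it
contains every $\omega_e$.

Call $e=\langle x,y\rangle$ {\bf good} if a path in $X\cup\omega_e$ joins $nx$
to $ny$ inside $R_e$. All good edges belong to $\tilde{Y}_n$. Since $X$ is
fixed, whether $e$ is good depends on $\omega_e$ alone, so edges are good
independently. By Lemma \ref{lem:box}, with $\delta$ in place of $\epsilon$,
each is good with probability at least
\[
p_n=1-2n^d(1-\delta)^m\, ,
\]
and $p_n\geq p$ for all large $n$.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (ii):}
We keep the preceding construction. By (\ref{eq:peierls}), we can choose first
$n$ and then $s\in(0,1)$ so that $p_n s^{2n^d}>p_c(\Z^d)$. Let $Z_e$ be
$s$-Bernoulli percolation on the edges of $X\cup\omega_e$ inside $R_e$,
performed independently for each $e$, and let $Z=\bigcup_e Z_e$.

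A self-avoiding path inside $R_e$ has fewer than $2n^d$ edges. Hence, for
$e=\langle x,y\rangle$, the event that $Z_e$ joins $nx$ to $ny$ has probability
at least $p_n s^{2n^d}$. These events are independent, so by (\ref{eq:peierls})
the set of edges $e$ for which they occur a.s.\ percolates. Therefore $Z$
a.s.\ percolates.

Now condition on $\omega$ and all the $\omega_e$. For almost every outcome, $Z$
still percolates with probability $1$. Under this conditioning, $Z$ is a subset
of $Y$ containing different edges independently, each with probability at most
$q=1-(1-s)^{2d}$. It is thus dominated by $q$-Bernoulli percolation on $Y$, and
so $p_c(Y)\leq q<1$.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (iii):}
Let $v_m=(0,\ldots,0,m)$ and apply Lemma \ref{lem:box} to
$B=\{v_m,v_{m+1}\}$. The box $B_m$ lies in the half-space, so the probability
that $Y$ fails to join $v_m$ to $v_{m+1}$ inside the half-space is at most
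$(2m+2)^d(1-\epsilon)^m$. This is summable in $m$. By the Borel--Cantelli
lemma, a.s.\ all but finitely many of the $v_m$ lie in a single component of
the restriction of $Y$ to the half-space.
\Cox

\section{An example}

For $B=\{-m,\ldots,m\}^d$, Lemma \ref{lem:box} gives a bound of the form
$Ce^{-cm}$, whereas the key lemma of Benjamini and Tassion (2017) gives
$Ce^{-c\sqrt{m}}$ for the same event. We close by checking that for
$\epsilon<1$, exponential decay is the best possible in every dimension.

Let $X$ consist of all edges parallel to the first coordinate axis, and take
$B$ as above with $m\geq 1$. The axis has $4m+1$ vertices in $B_m$, each
incident to $2d-2$ edges not in $X$. With probability
$(1-\epsilon)^{(2d-2)(4m+1)}$, none of these edges is in $\omega$. In that
case no path in $Y$ inside $B_m$ joins the origin to $(0,\ldots,0,1)$.

\begin{thebibliography}{abc}

\bibitem{A}
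Alon, N. (1995) A note on network reliability, in {\em Discrete Probability
and Algorithms}, IMA Vol. Math. Appl. {\bf 72}, Springer, New York, 11--14.

\bibitem{BHS}
Benjamini, I., H\"aggstr\"om, O. and Schramm, O. (2000) On the effect of adding
$\epsilon$-Bernoulli percolation to everywhere percolating subgraphs of $\Z^d$,
{\it J. Math. Phys.} {\bf 41}, 1294--1297.

\bibitem{BT}
Benjamini, I. and Tassion, V. (2017) Homogenization via sprinkling,
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 53}, 997--1005.

\bibitem{G}
Grimmett, G.R. (1999) {\em Percolation}, 2nd edition, Springer, Berlin.

\bibitem{HT}
Hutchcroft, T. and Tointon, M. (2021) Non-triviality of the phase transition
for percolation on finite transitive graphs, arXiv:2104.05607.

\bibitem{LSS}
Liggett, T., Schonmann, R. and Stacey, A. (1997) Domination by product
measures, {\it Ann. Probab.} {\bf 25}, 71--95.

\bibitem{LP}
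Lyons, R. and Peres, Y. (2016) {\em Probability on Trees and Networks},
Cambridge University Press, New York.

\end{thebibliography}
\end{document}
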